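\documentclass[a4paper,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}

\def\As{\mathcal{A}}
\def\Ds{\mathcal{D}}

\begin{document}
\begin{frontmatter}
\title{Short proofs for infinite-finite duality pairs of directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s, Tardif and Tardos proved that if a family of cores has a finite dual, then its minimal members are forests. They also found the first infinite antichains with a finite dual.

We give a simpler proof of their forest theorem. It uses disjoint copies of a graph in which a single edge is rerouted, and it needs no gadgets, no identification of vertices and no case distinction. We also give short proofs of their dualities for paths and for binary trees. The two tree dualities turn out to be the first members of an infinite sequence that can be handled by one argument.
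\end{abstract}
\end{frontmatter}

\section{Introduction}
\noindent
This note is about {\em duality pairs} in the {\em homomorphism order} of directed graphs. Let us first fix the terminology.

All {\em graphs} are finite and directed, and loops are allowed. The words {\em walk}, {\em path}, {\em cycle}, {\em component}, {\em tree} and {\em forest} ignore the orientation of the edges unless we add ``directed''. A loop counts as a cycle, and so does a pair of opposite edges. Thus a graph $A$ fails to be a forest exactly when it has an edge $e$ whose ends lie in the same component of $A-e$.

A {\em homomorphism} $f:G\to H$ is a map from $V(G)$ to $V(H)$ that takes edges to edges. The notation $G\to H$ means that there is such a map, and $G\not\to H$ means that there is none. Two graphs that map to each other are {\em equivalent}. A graph is a {\em core} if all its homomorphisms to itself are automorphisms. Every graph is equivalent to a core. In an {\em antichain} no member maps to another member.

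Two families $\As$ and $\Ds$ of graphs form a {\em duality pair} $(\As,\Ds)$ if each graph $G$ has exactly one of the following two properties: some member of $\As$ maps to $G$, or $G$ maps to some member of $\Ds$. The family $\Ds$ is then a {\em dual} of $\As$. If both families are antichains, we speak of an {\em antichain duality pair}.

The next three theorems describe the situation when $\As$ is finite. They are quoted as background only, since our proofs rely on no earlier result.

\begin{theorem}[\cite{NT}]
The family $\{A\}$ has a one-element dual if and only if $A$ is equivalent to a tree.
\end{theorem}

\begin{theorem}[\cite{FNT}]\label{th:finite}
A finite antichain has a finite dual if and only if each of its members is equivalent to a forest.
\end{theorem}

\begin{theorem}[\cite{ES}]
An infinite antichain is never a dual of a finite family.
\end{theorem}

Antichain duality pairs with two infinite sides are plentiful \cite{DENS}. The remaining case, with $\As$ infinite and $\Ds$ finite, was taken up by Erd\H{o}s, Tardif and Tardos \cite{ETT}. Their main structural result, Theorem~\ref{th:main} below, extends the ``only if'' part of Theorem~\ref{th:finite} to infinite families. They complemented it with examples showing that infinite-finite antichain duality pairs exist. Later work characterized such pairs, for general relational structures, in terms of regular families of forests \cite{EPTT}; see also \cite{cat,Pujol}.

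Our main purpose is a simpler proof of Theorem~\ref{th:main}, which is given in full in Section~\ref{sec:why}. The other two sections treat the existence results of \cite{ETT}. In Section~\ref{sec:path} we derive the antichain duality for paths from a weighting of walks. In Section~\ref{sec:tree} we prove both dualities for binary trees at once, and correct the drawing of one of the duals. The three sections are logically independent, apart from shared notation. Statement and figure numbers of \cite{ETT} refer to its arXiv version.

\section{Why no cycles?}\label{sec:why}
\noindent
Here we show that a core with a cycle is never minimal in a family that has a finite dual.

\begin{theorem}[{\cite[Theorem 2.1]{ETT}}]\label{th:main}
Suppose that a family $\As$ of cores has a finite dual $\Ds$. If $A\in\As$ is not a forest, then some $B\in\As$ satisfies $B\to A$ and $A\not\to B$.
\end{theorem}
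\noindent
We apply the duality to a test graph $Y$ that maps to $A$. The pigeonhole principle keeps $Y$ from mapping to a member of $\Ds$, and the core property keeps $A$ from mapping to $Y$. This plan is that of \cite{ETT} and goes back to Ne\v{s}et\v{r}il and Tardif \cite{NT}. The simplification lies in the choice of $Y$.

\begin{proof}
Choose an edge $e=(x,y)$ whose ends lie in one component of $A-e$, and a positive integer $n$ exceeding $|V(D)|$ for all $D\in\Ds$. Take $n$ disjoint copies of $A-e$, and write $v_i$ for the vertex $v$ in the $i$th copy. Add the edges $(x_i,y_j)$ for all $i\ne j$ and call the result $Y$. Dropping the indices is a homomorphism $\pi:Y\to A$.

Suppose that $\phi:Y\to D$ with $D\in\Ds$. Then $\phi(x_i)=\phi(x_j)$ for some $i\ne j$. The map $v\mapsto\phi(v_j)$ preserves the edges of $A-e$, and it takes $e$ to the edge $(\phi(x_i),\phi(y_j))$. So $A\to D$, which the duality forbids. Hence some $B\in\As$ satisfies $B\to Y\to A$.

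Suppose that $A\to B$, so there is a homomorphism $f:A\to Y$. Since $A$ is a core, $\pi\circ f$ is an automorphism, and the homomorphism $g=f\circ(\pi\circ f)^{-1}$ sends each vertex to one of its own copies. The edges of $A-e$ therefore go to edges within copies. As $x$ and $y$ are connected in $A-e$, we get $g(x)=x_i$ and $g(y)=y_i$ with the same $i$. But $(x_i,y_i)$ is not an edge of $Y$. Hence $A\not\to B$.
\end{proof}

If $\As$ is an antichain, no such $B$ can exist. Passing to cores, we see that all members of an antichain with a finite dual are equivalent to forests.

Let us compare this with the two earlier proofs known to us. One of them, pointed out in \cite{ETT}, takes $Y$ from the Sparse Incomparability Lemma (see \cite{DENS,ES}). That lemma contains the existence of graphs with large girth and large chromatic number. Its probabilistic proofs, such as the one in \cite{FV}, also work on $n$ copies of $V(A)$, but they choose the edges at random. The other proof, written out in \cite{ETT}, splits a vertex of $A$ to form a gadget and glues $\binom n2$ gadgets along the edges of a tournament. It treats loops separately, and it has to confine the image of a cycle to one gadget by deleting the glued vertices.

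Our $Y$ has only $n$ copies of $A-e$, and they share no vertices. The index of the copy stays fixed along every edge of $A-e$ and must change along $e$. This is the whole contradiction, and it applies equally to loops, to opposite edges and to longer cycles. For $n=2$ the graph $Y$ is the familiar double cover of $A$ with one edge switched.

\section{Paths and weighted walks}\label{sec:path}
\noindent
We turn to the existence of infinite antichains with a finite dual.

As in \cite{ETT}, a word $w$ over $\{+,-\}$ describes a path $p(w)$, whose $i$th edge points forward or backward according to the $i$th letter of $w$. Exponents denote repetition. A {\em $w$-walk} in $G$ is a homomorphism $p(w)\to G$, read from the first vertex to the last.

Fix $s\ge3$ and let $w_k={+}^s({-}{+}^{s-1})^k{+}$ for $k\ge0$. Let $D_s$ be the graph on $\{0,\ldots,s\}$ in which $(i,j)$ is an edge when $1\le j-i\le s-1$. This is the transitive tournament without the edge $(0,s)$.

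\begin{example}[{\cite[Example 3.3]{ETT}}]
The paths $p(w_k)$, $k\ge0$, form an antichain of cores. The graph $D_s$ is a core, and $\{D_s\}$ is a dual of this antichain.
\end{example}
\noindent
We use the weights from Minty's colouring theorem \cite{Minty}. They give both the duality and the antichain property.

\begin{proof}
Give a forward step weight $1$ and a backward step weight $1-s$. The weight of a walk is the sum over its steps, so every $w_k$-walk has weight $s+1$. Call $h:V(G)\to\mathbb Z$ a {\em potential} if each step raises $h$ by at least its weight. This means that $1\le h(v)-h(u)\le s-1$ for each edge $(u,v)$. The homomorphisms to $D_s$ are thus the potentials with values in $[0,s]$. In particular $p(w_k)\not\to D_s$.

If no walk in $G$ has weight above $s$, let $h(v)$ be the largest weight of a (possibly empty) walk ending at $v$. This is a potential with values in $[0,s]$, so $G\to D_s$. Otherwise take a shortest walk of weight above $s$. Its nonempty proper initial segments have weights in $[1,s]$, since one of weight at most $0$ could be discarded. So the walk can step backward only at weight $s$, and a forward step at weight $s$ ends it. It is therefore a $w_k$-walk for some $k$. This proves the duality.

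On $p(w_\ell)$ let $h(v)$ be the weight of the initial segment ending at $v$. A step towards the last vertex raises $h$ by exactly its weight, and a step towards the first vertex raises it by its weight plus $s-2>0$. The minimum $0$ and the maximum $s+1$ of $h$ occur only at the first and the last vertex, respectively. So the only walk of weight $s+1$ in $p(w_\ell)$ is the path itself. Hence a homomorphism $p(w_k)\to p(w_\ell)$ exists only for $k=\ell$, and it is the identity. Finally, a homomorphism $D_s\to D_s$ is strictly increasing, so it is the identity as well.
\end{proof}

\section{Trees and closed sets}\label{sec:tree}
\noindent
Our last examples have branching trees on the left side.

A {\em binary tree} is a finite rooted tree in which each vertex is either a leaf or has a left and a right child. We call its vertices {\em nodes}. Fix $m\ge1$ and put
\[
\lambda={+}{-}^m,\qquad \rho={-}{+}{-}^{m-1}.
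\]
From a binary tree $t$ we build an oriented tree $A_m(t)$ as follows. Join each internal node to its left child by a copy of $p(\lambda)$ and to its right child by a copy of $p(\rho)$, both starting at the parent. We call these paths {\em connectors}. Then attach {\em tails}: a copy of $p({-}{-})$ starting at each leaf, and a copy of $p({+}^{m+1})$ starting at the root. Let $T_m$ be the family of all the trees $A_m(t)$.

The vertices of the graph $G_m$ are arranged in the layers
\[
\{x,y\},\ \{b,c\},\ \{a_0\},\ \{a_1\},\ \ldots,\ \{a_m\}.
\]
Each vertex sends an edge to each vertex of every later layer, with the four exceptions
\begin{equation}\label{eq:missing}
(x,a_{m-1}),\quad(x,a_m),\quad(y,b),\quad(c,a_m).
\end{equation}

\begin{theorem}\label{th:trees}
Let $m\ge1$.
\begin{enumerate}[{\rm(i)}]
\item The family $\{G_m\}$ is a dual of $T_m$.
\item The graph $G_m$ and the members of $T_m$ are cores. If $m\ge2$, then $T_m$ is an antichain.
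\end{enumerate}
\end{theorem}
\noindent
The cases $m=1,2$ are \cite[Theorem 4.2]{ETT}, up to a correction noted after the proof. There the two dualities are obtained from separate labelling procedures of seven and nine steps, and (ii) is left to the reader. We keep from \cite{ETT} the idea of marking the possible images of the root, a form of the arc consistency method \cite{FV}. We apply it to all vertices at once, so no preliminary partition into levels is needed.

\begin{proof}
Call a set $S$ of vertices of a graph {\em closed} if it contains
\begin{enumerate}[(a)]
\item the last vertex of each directed walk of length two, and
\item each vertex from which both a $\lambda$-walk and a $\rho$-walk lead to $S$.
\end{enumerate}
By induction from the leaves, a homomorphism from $A_m(t)$ takes all nodes into every closed set of its target.

\medskip\noindent(i)
The set $\{a_0,\ldots,a_m\}$ is closed in $G_m$. Indeed, (a) is clear, and no $\rho$-walk starts at the sources $x$ and $y$. A $\rho$-walk from $b$ to this set would need $(x,a_{m-1})$ or $(x,a_m)$, and a $\lambda$-walk from $c$ would need $(c,a_m)$. So a homomorphism $A_m(t)\to G_m$ would take the root to some $a_i$. No directed walk of length $m+1$ starts there, and thus $A_m(t)\not\to G_m$.

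Now assume that no member of $T_m$ maps to the graph $X$. Consider the trees $A_m(t)$ with the tail $p({+}^{m+1})$ left off, and let $S$ be the set of images of their roots under all homomorphisms to $X$. This set is closed: the one-node tree gives (a), and joining two trees under a new root gives (b). Every root has an incoming edge, so $S$ contains no source. By (a), then, no edge leaves $S$. Let $S_i$ be the set of last vertices of the directed walks of length $i$ starting in $S$. Then $S=S_0\supseteq S_1\supseteq\cdots$, and $S_{m+1}=\emptyset$ by our assumption. Define $\phi:V(X)\to V(G_m)$ by three rules.
\begin{enumerate}[(1)]
\item A vertex of $S_i\setminus S_{i+1}$ goes to $a_i$.
\item A source goes to $y$ if it has an out-neighbour in $S_{m-1}$, and to $x$ otherwise.
\item Any other vertex goes to $c$ if it has an in-neighbour sent to $y$, and to $b$ otherwise.
\end{enumerate}
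For each edge $(u,v)$ the layer of $\phi(v)$ is later than that of $\phi(u)$. Indeed, if $u\in S_i$, then $v\in S_{i+1}$; if $u$ is a source, then $v$ is not; and for any other $u$ we have $v\in S$ by (a). Rules (2) and (3) avoid the first three pairs in~\eqref{eq:missing}. If $(u,v)$ went to $(c,a_m)$, then a $\lambda$-walk through $v$ and a $\rho$-walk through the in-neighbour sent to $y$ would lead from $u$ to $S$. This would put $u$ in $S$. Hence $\phi$ is a homomorphism.

\medskip\noindent(ii)
Each vertex of $G_m$ lies on a directed path meeting all the layers, so a homomorphism $G_m\to G_m$ preserves the layers. It fixes $y$ and $b$, as only these vertices of the first two layers send an edge to $a_m$. The edges $(x,b)$ and $(y,c)$ then force it to fix $x$ and $c$.

Let $f:A_m(t)\to A_m(t')$. Let $N$ be the set of vertices of $A_m(t')$ reachable from a node by a directed walk, including the nodes themselves. A vertex outside $N$ is either a source or the middle vertex of a leaf's tail. A $\rho$-walk from such a middle vertex never leaves the outer edge of the tail. It follows that $N$ is closed, so $f$ takes the nodes into $N$.

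No edge leaves $N$, and no edge within $N$ enters a node. The maximal directed paths within $N$ are the tail of the root and parts of connectors, the latter of length at most $m$. So $f$ takes the root to the root. The only vertices with two in-neighbours in $N$ are the sinks of the left connectors.

We claim the following. If $v$ is a child of $u$ and $f(u)$ is a node, then $f(v)$ is the child of $f(u)$ on the same side, except that for $m=1$ it may also be $f(u)$ or the parent of $f(u)$.

To see this, consider the image of the connector from $u$ to $v$. Its last $m-1$ steps go backward and end in $N$, so they lie within $N$. It can therefore be back at $f(u)$ after two steps only if $m=1$, and then $f(v)=f(u)$. Otherwise its first two steps pass through the sink of a left connector (if $v$ is a left child) or through the source of $A_m(t')$ on a right connector (if $v$ is a right child). For $m=1$ they traverse this connector, in one of the two directions. For $m\ge2$ the only node adjacent to that sink or source is the parent, and the remaining steps are forced to lead to the child. This proves the claim.

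So $f$ takes nodes to nodes. It takes leaves to leaves, because all in-neighbours of an internal node are sources. Note also that if $t=t'$ and $f$ fixes the nodes, then $f$ is the identity. Indeed, each connector is the only shortest walk between its ends, and each tail is the only walk with its word starting at its node.

For $m\ge2$ the map $f$ preserves the root, the left and right children, and the leaves. So $t=t'$ and $f$ is the identity, which makes $T_m$ an antichain of cores.

Finally let $m=1$ and $t=t'$. Given a node $z$ other than the root, choose a deepest node $u$ such that $f(u)$ is a proper ancestor of $z$; the root is one candidate. As $f(u)$ is not a leaf, neither is $u$. Let $v$ be the child of $u$ on the side on which $z$ lies below $f(u)$. By the claim, $f(v)$ is $z$ or a proper ancestor of $z$, and the choice of $u$ gives $f(v)=z$. Thus $f$ permutes the nodes. Some power of $f$ is then the identity, so $f$ is an automorphism.
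\end{proof}

In the notation of \cite{ETT} our vertices $a_0,a_1,a_2$ are $a,r,s$, and $G_2$ is the graph in Figure~2 there. Figure~1 there shows $G_1$ without the edge $(y,a_1)$, and this edge has to be added. Indeed, the path $p({+}^3{-}{+}^3)$ maps to $G_1$ along $x,b,a_0,a_1,y,c,a_0,a_1$, so no member of $T_1$ maps to this path. But every directed walk of length three in $G_1$ runs from $x$ or $y$ to $a_1$. Hence every homomorphism of this path to $G_1$ takes its middle edge to $(y,a_1)$.

\end{document}
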